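\documentclass[10pt]{report}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{mainthmA}{Theorem A}
\newtheorem*{mainthmB}{Theorem B}
\newtheorem*{mainthmC}{Theorem C}
\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{chapter}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\ad}{ad}

\title{The higher rank Greenfield--Wallach Conjecture in dimension four}
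\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_1,\ldots,X_k$ be commuting, pointwise independent vector fields on a closed orientable manifold $M$. The $\R^k$-action they generate is called \emph{globally hypoelliptic} when the equation
\[
-(X_1^2+\cdots+X_k^2)\,u=\xi
\]
has only smooth solutions for smooth data $\xi$. The higher rank Greenfield--Wallach Conjecture predicts that every such action is smoothly conjugate to an action by translations on a nilmanifold. It is known when the orbits have codimension one, and for flows on $3$-manifolds.

We prove the conjecture for all $k\geq2$ on manifolds of dimension at most four. More generally, we prove it in codimension two whenever $\beta_1(M)\geq k-2$, or the derivative of the action grows polynomially along one orbit. Under the condition on $\beta_1(M)$ the proof uses only minimality and cocycle rigidity. For these weaker hypotheses the dimension bound is optimal: we give a counterexample on a solvmanifold of dimension five.
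\end{abstract}

\chapter{Introduction}

A recurring question in Differentiable Dynamics is how much of a group action is determined by its cohomology. Here we consider actions of $\R^k$ whose cohomology is as small as possible, and we ask whether they must be algebraic.

Throughout, $M$ is a closed orientable manifold and $\alpha$ is a smooth locally free $\R^k$-action on $M$, with commuting generators $X_1,\ldots,X_k$. The \emph{codimension} of $\alpha$ is $\dim M-k$.

\section{Cocycles and Cohomological Equations}

In infinitesimal form, a \emph{cocycle} over $\alpha$ is a $k$-tuple $(f_1,\ldots,f_k)$ of smooth functions with $X_if_j=X_jf_i$ for all $i,j$. It is a \emph{coboundary} if $f_j=X_ju$ for some smooth $u$ and all $j$.

\begin{definition}
The action $\alpha$ is \emph{cocycle rigid} if for every cocycle there are $u\in C^\infty(M)$ and constants $c_1,\ldots,c_k$ such that
\begin{equation}\label{eq:coh}
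X_ju=f_j-c_j,\qquad j=1,\ldots,k.
\end{equation}
\end{definition}

For $k=1$ these are the \emph{cohomology-free} vector fields. Katok \cite{hurder} conjectured that they are all smoothly conjugate to Diophantine constant vector fields on tori. In dimension three this was established independently by Forni \cite{forni}, Kocsard \cite{kocsard} and Matsumoto \cite{matsumoto}.

\begin{theorem}[Forni, Kocsard, Matsumoto]\label{thm:3d}
A cohomology-free vector field on a closed orientable $3$-manifold is smoothly conjugate to a Diophantine constant vector field on $\T^3$.
\end{theorem}

For $k\geq2$, cocycle rigidity alone is much less restrictive. For instance, the standard higher rank Anosov actions have this property \cite{ks}, although they have many compact orbits.

\section{Globally Hypoelliptic Actions}

A better analogue of Katok's condition is given by the \emph{orbitwise Laplacian}
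\[
\Delta\doteq-(X_1^2+\cdots+X_k^2).
\]
It acts by duality on the space $\mathcal D'(M)$ of continuous linear functionals on $C^\infty(M)$. An element of $\mathcal D'(M)$ is \emph{smooth} if it is given by a smooth form of top degree.

\begin{definition}
The action $\alpha$ is \emph{globally hypoelliptic} if every $T\in\mathcal D'(M)$ such that $\Delta T$ is smooth is itself smooth.
\end{definition}

For flows, global hypoellipticity goes back to Greenfield and Wallach \cite{gw} and is equivalent to being cohomology-free \cite{cc,forni}. For $k\geq 2$ there are examples that do not live on tori.

\begin{example}\label{ex:heis}
Let $H$ be the $3$-dimensional Heisenberg group, and let $M$ be the quotient of $H\times\R$ by a lattice. Let $X_1$ generate the center of $H$, and let $X_2$ be an element of the Lie algebra whose projection to the abelianized torus $\T^3$ is Diophantine. The resulting $\R^2$-action is globally hypoelliptic; see \cite{cr,dam} for actions of this kind.
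\end{example}

By a \emph{translation action on a nilmanifold} we mean the action on a compact quotient $\Gamma\backslash G$, with $G$ simply connected nilpotent and $\Gamma$ discrete, of a connected abelian subgroup of $G$.

\begin{conjecture}[Higher rank Greenfield--Wallach Conjecture]\label{conj}
Every globally hypoelliptic $\R^k$-action is smoothly conjugate to a translation action on a nilmanifold.
\end{conjecture}

For homogeneous actions, conjectures of this type were proposed by Damjanovi\'c \cite{dam} and by Damjanovi\'c, Tanis and Wang \cite{dtw}. The latter authors confirmed theirs for certain $\R^2$-actions with a quasi-unipotent generator. For general smooth actions, the best results known to us are due to Sandfeldt \cite{sandfeldt}. He proved Conjecture~\ref{conj} when $M$ is a nilmanifold, when the first Betti number of $M$ is sufficiently large, and when the codimension is one. Together with Theorem~\ref{thm:3d}, this covers all manifolds of dimension at most three. In higher rank, the first open case is therefore that of $\R^2$-actions on $4$-manifolds.

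\section{Main Results and Outline of this Work}

Globally hypoelliptic actions are minimal and cocycle rigid (Proposition~\ref{pro:GH}). Our first result needs nothing more.

\begin{mainthmA}
Let $\alpha$ be a minimal, cocycle rigid, locally free $\R^k$-action of codimension at most two on a closed orientable manifold $M$. If the codimension is two, assume that
\[
\beta_1(M)\doteq\dim H_1(M,\R)\geq k-2.
\]
Then $\alpha$ is smoothly conjugate to a translation action on a nilmanifold.
\end{mainthmA}

For $k=2$ the condition on $\beta_1(M)$ is empty. This gives

\begin{corollary}[Conjecture~\ref{conj} in dimension four]\label{cor:4d}
Let $k\geq2$ and $\dim M\leq4$. Every globally hypoelliptic locally free $\R^k$-action on $M$, and more generally every minimal cocycle rigid one, is smoothly conjugate to a translation action on a nilmanifold. If $k=2$ and $\dim M=4$, then $M$ is the quotient of $\R^4$ or of $H\times\R$ by a lattice.
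\end{corollary}

Both possibilities occur, by Example~\ref{ex:heis}. In arbitrary rank, the topological assumption can be replaced by a mild dynamical one.

\begin{mainthmB}
Let $\alpha$ be a globally hypoelliptic locally free $\R^k$-action of codimension two on a closed orientable manifold $M$. Suppose that there are $C>0$, points $x_n\in M$ and numbers $T_n\to\infty$ such that
\begin{equation}\label{eq:growth}
\|D\alpha^t(x_n)\|\leq T_n^{\,C}\qquad\text{whenever }|t|\leq T_n.
\end{equation}
Then $\alpha$ is smoothly conjugate to a translation action on a nilmanifold.
\end{mainthmB}

Condition \eqref{eq:growth} holds as soon as the derivative grows polynomially along a single orbit. We do not prove Conjecture~\ref{conj} for all actions of codimension two. The case left open has $k\geq3$, $\beta_1(M)\leq k-3$ and superpolynomial growth along every orbit.

Our last result shows that Theorem A fails in codimension three, and that the second assertion contained in the first sentence of Corollary~\ref{cor:4d} fails in dimension five.

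\begin{mainthmC}
For every $k\geq2$ there is a minimal, cocycle rigid, locally free $\R^k$-action on a compact solvmanifold $M$ of dimension $k+3$ such that $\beta_1(M)=k$ and $\pi_1(M)$ is not nilpotent. Every smooth function on $M$ is a constant plus a sum $\sum_jX_ju_j$ with $u_j$ smooth, but the action is not globally hypoelliptic.
\end{mainthmC}

The method comes from Kocsard's proof of Theorem~\ref{thm:3d} \cite{kocsard}, which rests on three ingredients.
\begin{enumerate}
\item The fibration over a torus of F.~and J.~Rodriguez Hertz \cite{rh}, whose monodromy is then restricted by the Lefschetz formula. Fibrations of this kind for $\R^k$-actions appear in \cite{sandfeldt}.
\item Forni's invariant primitive of the transverse area form \cite{forni}, combined with Taubes' proof of the Weinstein Conjecture \cite{taubes}.
\item The successive correction of a frame by solutions of \eqref{eq:coh}, until the derivative of the flow has constant coefficients. Forni \cite{forni} also builds a homogeneous structure in this way.
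\end{enumerate}

Two things change in higher rank. The fibers may have dimension four and the monodromy is an action of $\Z^b$, so we apply the Lefschetz formula to the whole group at once. Also, a closed Reeb orbit no longer contradicts minimality. We use it instead to produce a free circle action and descend to a surface.

Chapter~\ref{ch:gen} collects general properties. Theorem A and Corollary~\ref{cor:4d} are proved in Chapter~\ref{ch:A}, Theorem B in Chapter~\ref{ch:B}, and Theorem C in Chapter~\ref{ch:C}. Chapter~\ref{ch:final} lists some problems.

\section{Notation and Conventions}

Closed manifolds are connected, and smooth means $C^\infty$. For $a\in\R^k$ we write $X_a\doteq\sum_ja_jX_j$, and $\alpha^a$ is the time-one map of $X_a$. The Lie algebra of the fields $X_a$ is denoted by $\fa$, and the space of all smooth vector fields by $\X(M)$. A vector field is \emph{tangent} if it has the form $\sum_jf_jX_j$ with $f_j\in C^\infty(M)$.

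A tensor is \emph{invariant} if it is killed by every Lie derivative $\Lie_{X_j}$. Cohomology groups have real coefficients unless stated otherwise. The Sobolev norms on $M$ are written $\|\cdot\|_s$.

\chapter{General Properties}\label{ch:gen}

\section{Consequences of Global Hypoellipticity}

The results of this section are known; see \cite{cc,forni} for flows and \cite{dam,sandfeldt} for $\R^k$-actions. We include the short proofs.

\begin{lemma}\label{lem:koszul}
Let $E\subset C^\infty(M)$ be a subspace preserved by $X_1,\ldots,X_k$. Let $P=\sum_jP_jX_j$, where each $P_j$ is a polynomial in $X_1,\ldots,X_k$, and suppose that $P\colon E\to E$ is bijective. Then $E=\sum_jX_jE$, and every cocycle with components in $E$ is a coboundary.
\end{lemma}

\begin{proof}
For $f\in E$ we have $f=\sum_jX_j(P_jP^{-1}f)$. Given a cocycle with components in $E$, put $u\doteq P^{-1}\sum_jP_jf_j$. Then
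\[
P(X_iu-f_i)=\sum_jP_j(X_if_j-X_jf_i)=0,
\]
so $X_iu=f_i$.
\end{proof}

\begin{proposition}\label{pro:GH}
A globally hypoelliptic action is minimal and cocycle rigid. It preserves a volume form $\Omega$, the operator $\Delta$ is bijective on the smooth functions of zero $\Omega$-average, and
\begin{equation}\label{eq:top}
C^\infty(M)=\R\oplus\sum_jX_jC^\infty(M).
\end{equation}
In particular, the invariant distributions are the multiples of $\Omega$.
\end{proposition}

\begin{proof}
A minimal set carries an invariant probability measure. This measure is killed by $\Delta$, so it is smooth. Hence the minimal set has interior, is therefore open, and equals $M$. The zero set of the measure is closed and invariant, so the measure is given by a volume form $\Omega$.

Use $\Omega$ to identify distributions with generalized functions. The fields $X_j$ are skew-symmetric in $L^2(\Omega)$. If $\Delta u=0$, then $u$ is smooth and $\sum_j\|X_ju\|_0^2=0$, so $u$ is constant.

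The space $\{u\in L^2:\Delta u\in C^\infty(M)\}$, with the norms $\|u\|_0+\|\Delta u\|_r$, is a Fr\'echet space, and as a set it equals $C^\infty(M)$. By the open mapping theorem, for every $s$ there are $r$ and $C$ such that
\[
\|u\|_s\leq C(\|u\|_0+\|\Delta u\|_r).
\]
The case $s=1$ and Rellich's theorem allow us to drop the term $\|u\|_0$ when $u$ has zero average. So $\Delta C^\infty(M)$ is closed. Its annihilator consists of the constants, and therefore $\Delta$ is bijective on the functions of zero average. Lemma~\ref{lem:koszul} with $P=\Delta$ gives the remaining assertions.
\end{proof}

\section{Invariant Forms}

In the rest of this chapter, $\alpha$ is minimal and cocycle rigid.

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}
\item The action preserves a volume form $\Omega$, which we normalize to have total mass one.
\item If all the functions $X_ju$ are constant, then $u$ is constant.
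\item An invariant tensor that vanishes at one point vanishes everywhere.
\item If $\alpha^a$ has a fixed point, then $\alpha^a$ is the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
The divergences of the fields $X_j$ with respect to a volume form $\Omega_0$ form a cocycle. If $u$ solves \eqref{eq:coh} for it, then $\Omega\doteq e^{-u}\Omega_0$ satisfies $\Lie_{X_j}\Omega=c_j\Omega$. Integration gives $c_j=0$.

In (2), each $X_ju$ has zero average and hence vanishes, so $u$ is constant by minimality. Items (3) and (4) hold because the zero set and the fixed set are closed and invariant.
\end{proof}

We shall use the form
\[
\omega\doteq i_{X_1}\cdots i_{X_k}\Omega.
\]
It is closed, invariant and nowhere zero, and its kernel is the tangent bundle of the orbits. In codimension two it is a transverse area form.

\begin{lemma}\label{lem:primitive}
Let $\lambda$ be a $1$-form with $i_{X_j}d\lambda=0$ for all $j$. Then $\lambda+du$ is invariant for some $u\in C^\infty(M)$.
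\end{lemma}

\begin{proof}
The functions $\lambda(X_j)$ form a cocycle, since $d\lambda(X_i,X_j)=0$. So we can choose $u$ such that every $(\lambda+du)(X_j)$ is constant. Cartan's formula then gives $\Lie_{X_j}(\lambda+du)=0$.
\end{proof}

The whole argument is organized around the following space.

\begin{definition}
We denote by $\N$ the space of invariant $1$-forms $\eta$ such that $\eta(X_j)=0$ for all $j$.
\end{definition}

\section{Factors}

\begin{lemma}\label{lem:factor}
Let $B\subset\R^k$ be a linear subspace, and let $\pi\colon M\to Q$ be a surjective submersion whose fibers are the orbits of $B$. Then the induced action of $\R^k/B$ on $Q$ is cocycle rigid.
\end{lemma}

\begin{proof}
Pull back a cocycle on $Q$ to a cocycle over $\alpha$ that vanishes in the directions of $B$, and let $u$ solve \eqref{eq:coh} for it. For $a\in B$ the function $X_au$ is constant and has zero average, so it vanishes. Hence $u$ descends to $Q$, where it solves the original equation.
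\end{proof}

\chapter{Minimal Cocycle Rigid Actions}\label{ch:A}

In this chapter $\alpha$ is minimal and cocycle rigid. We deduce Theorem A from two propositions.

\begin{proposition}\label{pro:nil}
Suppose that the codimension is at most one, or that it is two and $\N\neq0$. Then $\alpha$ is smoothly conjugate to a translation action on a nilmanifold.
\end{proposition}

\begin{proposition}\label{pro:betti}
If the codimension is two and $\N=0$, then $\beta_1(M)\leq k-3$.
\end{proposition}

\section{Proof of Theorem A and Corollary~\ref{cor:4d}}

If the codimension is two and $\beta_1(M)\geq k-2$, then $\N\neq0$ by Proposition~\ref{pro:betti}. So Proposition~\ref{pro:nil} applies in every case, and Theorem A follows.

If $k\geq2$ and $\dim M\leq4$, the codimension is at most two, with equality only for $k=2$. Thus the first assertion of Corollary~\ref{cor:4d} follows from Theorem A and Proposition~\ref{pro:GH}.

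For the last assertion we must exclude the only other nilpotent Lie algebra of dimension four, given by
\[
[e_1,e_2]=e_3,\qquad[e_1,e_3]=e_4.
\]
The ideal $\mathfrak i\doteq\mathrm{span}\{e_2,e_3,e_4\}$ is the centralizer of the derived algebra. It is therefore rational for any lattice, and its orbits are compact. By minimality, $\fa$ contains some $X\notin\mathfrak i$. The centralizer of $X$ is $\mathrm{span}\{X,e_4\}$, so this is $\fa$. The orbits of $e_4$ are the fibers of a circle bundle over a $3$-dimensional Heisenberg nilmanifold. By Lemma~\ref{lem:factor}, $X$ induces a cohomology-free vector field on the base, which contradicts Theorem~\ref{thm:3d}. \qed

\section{Proof of Proposition~\ref{pro:nil}}

\subsection{The Invariant Frame}

\begin{lemma}\label{lem:frame}
There is a Lie algebra $\g\subset\X(M)$ containing $\fa$ such that:
\begin{enumerate}
\item every basis of $\g$ is a global frame of $M$;
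\item $\ad X$ is nilpotent on $\g$ for every $X\in\fa$;
\item $\g$ has a solvable subalgebra of codimension at most one.
\end{enumerate}
\end{lemma}

\begin{proof}
In codimension zero we take $\g=\fa$. In codimension one, choose a vector field $Y$ with $\omega(Y)=1$. In codimension two, take $\eta\in\N\setminus\{0\}$, which vanishes nowhere, and choose $Y$ with $i_Y\omega=\eta$.

In both cases $i_{[X_j,Y]}\omega=0$, so we can write
\[
[X_j,Y]=\sum_lf_j^{\,l}X_l.
\]
The bracket $[X_i,[X_j,Y]]$ is symmetric in $i$ and $j$. Hence $(f_j^{\,l})_j$ is a cocycle for each $l$. Let $u^l$ solve \eqref{eq:coh} for it, and replace $Y$ by $Y-\sum_lu^lX_l$. Then
\begin{equation}\label{eq:Y}
[\fa,Y]\subset\fa.
\end{equation}
So $\g_1\doteq\fa\oplus\R Y$ is a solvable Lie algebra. In codimension one we take $\g=\g_1$.

In codimension two, choose $Z$ with $\eta(Z)=1$. Then $X_1,\ldots,X_k,Y,Z$ is a frame. Since $\eta([X_j,Z])=0$, the field $[X_j,Z]$ equals $g_jY$ modulo tangent fields. By \eqref{eq:Y} and the same symmetry, $(g_j)_j$ is a cocycle. After subtracting from $Z$ a suitable function times $Y$, we get
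\[
[X_j,Z]=c_jY+\sum_lh_j^{\,l}X_l
\]
with constants $c_j$. We use the symmetry of $[X_i,[X_j,Z]]$ once more:
\[
\sum_l(X_ih_j^{\,l}-X_jh_i^{\,l})X_l=c_i[X_j,Y]-c_j[X_i,Y]\in\fa.
\]
Thus each function $X_ih_j^{\,l}-X_jh_i^{\,l}$ is constant. It has zero average, so it vanishes, and $(h_j^{\,l})_j$ is a cocycle. After subtracting a tangent field from $Z$, we obtain
\begin{equation}\label{eq:Z}
[\fa,Z]\subset\g_1.
\end{equation}

Put $\g\doteq\g_1\oplus\R Z$. It remains to show that $W\doteq[Y,Z]$ belongs to $\g$. By \eqref{eq:Y}, \eqref{eq:Z} and the Jacobi identity,
\[
[X_j,W]=[[X_j,Y],Z]+[Y,[X_j,Z]]\in\g.
\]
Write $W=pZ+qY+\sum_lr^lX_l$ with smooth coefficients. The $Z$-coefficient of $[X_j,W]$ is $X_jp$. It is constant, so $p$ is constant by Lemma~\ref{lem:basic}. The same argument applied to $W-pZ$ shows that $q$ is constant. Applied to $W-pZ-qY$, it shows that every $r^l$ is constant.

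Finally, for $X\in\fa$ the map $\ad X$ sends $\g$ into $\g_1$, $\g_1$ into $\fa$, and $\fa$ to zero.
\end{proof}

\subsection{The Group is Nilpotent}

Since $M$ is compact, $\g$ integrates to a transitive, locally free right action of the simply connected group $G$ with Lie algebra $\g$. So $M=\Gamma\backslash G$ for a cocompact lattice $\Gamma$, and $\alpha$ is the action of $\exp\fa$. We must show that $G$ is nilpotent. We use two classical facts about lattices \cite[Chapters III and VIII]{rag}.
\begin{itemize}
\item If $R$ is the radical of $G$ and $G/R$ has no compact factor, then $\Gamma R$ is closed, and $\Gamma$ projects onto a lattice of $G/R$.
\item If $G$ is solvable and $N$ is its nilradical, then $\Gamma N$ is closed.
\end{itemize}

Suppose first that the radical $\mathfrak r$ is not all of $\g$. By Lemma~\ref{lem:frame}(3), the semisimple algebra $\g/\mathfrak r$ has a solvable subalgebra of codimension one. Hence it is $\mathfrak{sl}(2,\R)$. The image of $\fa$ in it consists of nilpotent elements, so it has dimension at most one. As $\fa$ has codimension at most two in $\g$, we conclude that $\mathfrak r\subset\fa$ and $\dim\fa/\mathfrak r=1$.

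The orbits of $\mathfrak r$ are then the fibers of the projection
\[
M\to Q\doteq\Gamma R\backslash G.
\]
By Lemma~\ref{lem:factor}, the closed orientable $3$-manifold $Q$ carries a cohomology-free vector field. But $\pi_1(Q)$ is a lattice in the universal cover of $\mathrm{SL}(2,\R)$, so it is not abelian. This contradicts Theorem~\ref{thm:3d}.

Therefore $G$ is solvable. In a solvable Lie algebra the $\ad$-nilpotent elements form the nilradical, so $\exp\fa\subset N$. The closed set $\Gamma\backslash\Gamma N$ is then invariant under $\alpha$. By minimality $G=\Gamma N$, and hence $G=N$. \qed

\section{Proof of Proposition~\ref{pro:betti}}

We now assume that the codimension is two and that $\N=0$. We write $b\doteq\beta_1(M)$.

\subsection{The Fibration}

By Lemma~\ref{lem:primitive}, a basis of $H^1(M,\Z)$ can be represented by closed invariant forms $\theta_1,\ldots,\theta_b$. The functions $\theta_i(X_a)$ are invariant, hence constant. So they define a linear map
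\[
L\colon\R^k\to\R^b,\qquad L(a)\doteq(\theta_1(X_a),\ldots,\theta_b(X_a)).
\]
A linear combination of the $\theta_i$ that vanishes on $\fa$ belongs to $\N$, so it is trivial. Hence $L$ is onto. We set
\[
K\doteq\ker L,\qquad m\doteq\dim K=k-b.
\]
Our task is to exclude the values $m=0,1,2$.

Integrating the forms $\theta_i$ from a base point, we obtain a map $p\colon M\to\T^b$ with $p(\alpha^ax)=p(x)+L(a)$. It is a fibration. It is onto on fundamental groups, so the fiber $F\doteq p^{-1}(0)$ is connected. Note that
\[
\dim F=m+2,
\]
and that $K$ acts locally freely on $F$.

Fix a linear map $\sigma\colon\R^b\to\R^k$ with $L\sigma=\mathrm{id}$. The maps
\[
g_n\doteq\alpha^{\sigma(n)}\big|_F,\qquad n\in\Z^b,
\]
define an action of $\Z^b$ on $F$. The manifold $M$ is the quotient of $F\times\R^b$ by $n\cdot(y,s)=(g_ny,s-n)$. Contracting $\Omega$ with the fields $X_{\sigma(e_i)}$, $1\leq i\leq b$, we get a volume form on $F$ that is preserved by $K\times\Z^b$. This group acts minimally on $F$.

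\begin{lemma}\label{lem:noclass}
No nonzero class in $H^1(F)$ is fixed by $\Z^b$.
\end{lemma}

\begin{proof}
Let $\theta$ be a closed $1$-form on $F$ whose class is fixed. Write $g_n^*\theta-\theta=dh_n$, where $h_n$ has zero average for the invariant volume. This normalization gives
\[
h_{n+n'}=h_{n'}\circ g_n+h_n.
\]
Choose $\rho\in C^\infty_c(\R^b)$ with $\sum_n\rho(s-n)=1$, and define
\[
h(y,s)\doteq-\sum_{n'\in\Z^b}\rho(s-n')h_{n'}(y).
\]
Then $h(g_ny,s-n)=h(y,s)+h_n(y)$. Hence $\theta-dh$ descends to a closed form on $M$, whose restriction to $F$ is cohomologous to $\theta$. But $H^1(M)$ is spanned by the forms $\theta_i$, which vanish on $F$. So $\theta$ is exact.
\end{proof}

\subsection{The Lefschetz Formula}

Suppose that $\Z^b$ acts on a closed oriented manifold $S$, preserving the orientation. Let $H^i_u(S)$ be the largest subspace of $H^i(S)$ on which $\Z^b$ acts unipotently. It is nonzero if and only if $H^i(S)$ contains a nonzero fixed class. By Poincar\'e duality,
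\[
\dim H_u^i(S)=\dim H_u^{\dim S-i}(S).
\]

\begin{lemma}\label{lem:lefschetz}
Suppose that $S$ has zero Euler characteristic, and that every element of $\Z^b$ either acts as the identity or has no fixed point. Then
\[
\sum_i(-1)^i\dim H^i_u(S)=0.
\]
\end{lemma}

\begin{proof}
Every $n\in\Z^b$ has zero Lefschetz number. Decompose $H^*(S,\mathbb C)$ into joint generalized eigenspaces, indexed by homomorphisms $\chi\colon\Z^b\to\mathbb C^*$. Let $e_\chi$ be the alternating sum of the dimensions of the $\chi$-components. The Lefschetz number of $n$ is $\sum_\chi e_\chi\chi(n)$. Distinct characters are linearly independent, so every $e_\chi$ vanishes. We take $\chi=1$.
\end{proof}

\begin{lemma}\label{lem:surface}
If $\Z^b$ acts minimally on a closed oriented surface $S$, preserving the orientation, then it fixes a nonzero class in $H^1(S)$.
\end{lemma}

\begin{proof}
By minimality, an element with a fixed point acts as the identity. A homeomorphism of a closed manifold with nonzero Euler characteristic has a periodic point \cite{fuller}. So if $S$ had nonzero Euler characteristic, every generator of $\Z^b$ would have finite order and all orbits would be finite. Thus Lemma~\ref{lem:lefschetz} applies, and it gives $\dim H^1_u(S)=2$.
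\end{proof}

If $m=0$, then $F$ is a surface on which $\Z^b$ acts minimally. Lemmas~\ref{lem:noclass} and~\ref{lem:surface} contradict each other.

If $m=2$, then $F$ is a $4$-manifold with a nowhere vanishing vector field, so its Euler characteristic is zero. By Lemma~\ref{lem:basic}(4), Lemma~\ref{lem:lefschetz} applies to $F$. By Lemma~\ref{lem:noclass} and duality, $H^1_u(F)=H^3_u(F)=0$. We get
\[
0=2+\dim H^2_u(F),
\]
which is absurd.

\subsection{The Contact Case}

It remains to exclude $m=1$. Now $F$ is a $3$-manifold, and $H^1_u(F)=H^2_u(F)=0$.

\begin{lemma}
There is an invariant $1$-form $\lambda$ with $d\lambda=\omega$.
\end{lemma}

\begin{proof}
A finite-dimensional representation of $\Z^b$ with no unipotent part has zero cohomology in all degrees. So the terms $H^i(\Z^b,H^j(F))$ of the Leray--Serre spectral sequence of $p$ vanish for $j=1,2$. Hence $p^*\colon H^2(\T^b)\to H^2(M)$ is onto, and
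\[
\omega=p^*\beta+d\lambda
\]
for some constant $2$-form $\beta$ on $\T^b$ and some $1$-form $\lambda$. Evaluating on $(X_a,X_{a'})$, we find
\[
0=\beta(La,La')+X_a\big(\lambda(X_{a'})\big)-X_{a'}\big(\lambda(X_a)\big).
\]
Integration against $\Omega$ gives $\beta(La,La')=0$. Since $L$ is onto, $\beta=0$. By Lemma~\ref{lem:primitive}, we can take $\lambda$ invariant.
\end{proof}

The functions $\lambda(X_a)$ are constant. If the linear form $a\mapsto\lambda(X_a)$ vanished on $K$, it would be a linear combination of the components of $L$. Then some form $\lambda-\sum_ic_i\theta_i$ would belong to $\N$. This form is nonzero, since its differential is $\omega$, and we would contradict $\N=0$.

Hence the line $K$ contains a vector whose field $X$ satisfies $\lambda(X)=1$. The fiber $F$ is transverse to the orbits of $\alpha$, so the kernel of $\omega|_F$ is spanned by $X$. Therefore $\lambda|_F$ is a contact form, and $X|_F$ is its Reeb vector field.

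\begin{theorem}[Taubes \cite{taubes}]
The Reeb vector field of a contact form on a closed oriented $3$-manifold has a periodic orbit.
\end{theorem}

By Lemma~\ref{lem:basic}(4), all the orbits of $X$ are then periodic, with the same least period. So they define a free circle action on $F$. The quotient $S$ is a closed surface, oriented by $\omega$, and $\Z^b$ acts on it minimally, preserving the orientation. By Lemma~\ref{lem:surface}, there is a nonzero fixed class in $H^1(S)$. The fibers of $F\to S$ are connected, so this class pulls back to a nonzero fixed class in $H^1(F)$. This contradicts Lemma~\ref{lem:noclass}.

We conclude that $m\geq3$, that is, $\beta_1(M)\leq k-3$. \qed

\chapter{Actions with Polynomial Growth}\label{ch:B}

In this chapter $\alpha$ is globally hypoelliptic and has codimension two. By Proposition~\ref{pro:GH}, the results of Chapter~\ref{ch:A} apply to it. Theorem B is a consequence of the following statement.

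\begin{proposition}\label{pro:growth}
If $\N=0$ and \eqref{eq:growth} holds, then $\beta_1(M)\geq k-1$.
\end{proposition}

Indeed, this conclusion is incompatible with Proposition~\ref{pro:betti}. So \eqref{eq:growth} forces $\N\neq0$, and Proposition~\ref{pro:nil} applies. In the rest of the chapter we assume that $\N=0$ and prove Proposition~\ref{pro:growth}.

\section{Invariant Currents}

A \emph{generalized form} is a differential form whose coefficients are generalized functions. By means of $\Omega$, generalized $1$-forms are identified with continuous linear functionals on $\X(M)$. Recall that generalized forms compute the de Rham cohomology of $M$. By Proposition~\ref{pro:GH}, invariant generalized functions are constant.

\begin{lemma}\label{lem:current}
Let $D$ be an invariant generalized $1$-form. Then each $i_{X_j}D$ is constant, $dD$ is a constant multiple of $\omega$, and $D$ is smooth.
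\end{lemma}

\begin{proof}
The generalized functions $i_{X_j}D$ are invariant, hence constant. By Cartan's formula, $i_{X_j}dD=0$. So $dD=c\,\omega$ for a generalized function $c$, which is invariant and therefore constant.

The smooth form $c\,\omega$ is then exact. By Lemma~\ref{lem:primitive} it has a smooth invariant primitive $\lambda$. The form $D-\lambda$ is closed, so by the same lemma
\[
D-\lambda=\theta+dw,
\]
where $\theta$ is smooth, closed and invariant, and $w$ is a generalized function. Each $X_jw$ is constant and has zero average. Thus $w$ is invariant, hence constant, and $D=\lambda+\theta$.
\end{proof}

\section{The Cohomological Equation for Vector Fields}

Let $\mathcal R\subset\X(M)$ be the space of all the fields
\[
\sum_jf_jX_j+\sum_j[X_j,Y_j],\qquad f_j\in C^\infty(M),\ Y_j\in\X(M).
\]

\begin{lemma}\label{lem:surj}
$\mathcal R=\X(M)$.
\end{lemma}

\begin{proof}
We first show that $\mathcal R$ has finite codimension. By \eqref{eq:top}, every vector field can be made divergence-free by adding a tangent field. Among the divergence-free fields $Y$, those for which $i_Y\Omega$ is exact form a subspace of finite codimension. So it suffices to consider fields with $i_Y\Omega=d\gamma$, where $\gamma$ is a $k$-form.

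Fix a $k$-form $\gamma_0$ with $\gamma_0(X_1,\ldots,X_k)=1$. By \eqref{eq:top}, we can write
\[
\gamma(X_1,\ldots,X_k)=c+\sum_jX_ju_j
\]
with $c$ constant. Then the form
\[
\gamma'\doteq\gamma-c\gamma_0-d\Big(\sum_ju_j\,i_{X_j}\gamma_0\Big)
\]
vanishes along the orbits. Every $k$-form on $M$ is the contraction of $\Omega$ with a bivector field. Such a form vanishes along the orbits exactly when the bivector field is a sum $\sum_jX_j\wedge Y_j$. So
\[
\gamma'=\sum_ji_{X_j}i_{Y_j}\Omega
\]
for some $Y_j\in\X(M)$. Cartan's formula gives
\[
d(i_{X_j}i_{Y_j}\Omega)=i_{[X_j,Y_j]}\Omega-(\diver Y_j)\,i_{X_j}\Omega.
\]
Therefore $Y\in cY_0+\mathcal R$, where $Y_0$ is the fixed field defined by $i_{Y_0}\Omega=d\gamma_0$. This proves that $\mathcal R$ has finite codimension.

The space $\mathcal R$ is the image of a Fr\'echet space under a continuous linear map. Having finite codimension, it is closed. A continuous functional that vanishes on $\mathcal R$ is an invariant generalized $1$-form that vanishes on $X_1,\ldots,X_k$. By Lemma~\ref{lem:current} it belongs to $\N$, so it is zero. The Hahn--Banach theorem finishes the proof.
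\end{proof}

For a sequence $I=(j_1,\ldots,j_r)$ write $\Lie_I\doteq\Lie_{X_{j_1}}\cdots\Lie_{X_{j_r}}$ and $|I|\doteq r$. These operators preserve the space of tangent fields. Iterating Lemma~\ref{lem:surj}, we see that for each $r\geq1$ every $Y\in\X(M)$ can be written as
\begin{equation}\label{eq:iterate}
Y=\sum_jf_jX_j+\sum_{|I|=r}\Lie_IY_I.
\end{equation}

\section{Proof of Proposition~\ref{pro:growth}}

Fix $\ell=(\ell_1,\ldots,\ell_k)\in\R^k$. We shall construct an invariant $1$-form $D^\ell$ with $D^\ell(X_j)=\ell_j$, by averaging a covector along the orbits of the points $x_n$.

Choose a bounded sequence of covectors $\eta_n\in T^*_{x_n}M$ with $\eta_n(X_j)=\ell_j$. Let $\varphi\geq0$ be a smooth function of integral one, supported in the unit ball of $\R^k$, and put $\varphi_n(t)\doteq T_n^{-k}\varphi(t/T_n)$. Define
\[
D_n(Y)\doteq\int_{\R^k}\varphi_n(t)\,
\eta_n\Big(D\alpha^t(x_n)^{-1}\,Y(\alpha^tx_n)\Big)\,dt,\qquad Y\in\X(M).
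\]

The push-forwards of $\varphi_n\,dt$ under $t\mapsto\alpha^tx_n$ can accumulate only on invariant probability measures. So they converge to $\Omega$, and on tangent fields we have
\begin{equation}\label{eq:tangent}
D_n\Big(\sum_jf_jX_j\Big)\longrightarrow\sum_j\ell_j\int_Mf_j\,\Omega.
\end{equation}

The action preserves volume and $\dim M=k+2$. Hence \eqref{eq:growth} gives
\[
\|D\alpha^t(x_n)^{-1}\|=O\big(T_n^{\,C(k+1)}\big)\qquad\text{for }|t|\leq T_n.
\]
Replacing $Y$ by $\Lie_{X_j}Y$ amounts to differentiating the second factor of the integrand with respect to $t_j$. Integration by parts therefore yields
\begin{equation}\label{eq:parts}
D_n(\Lie_IY)=O\big(T_n^{\,C(k+1)-|I|}\big)
\end{equation}
for every fixed $Y$ and $I$.

Fix $r>C(k+1)$. By \eqref{eq:iterate}, \eqref{eq:tangent} and \eqref{eq:parts}, the limit
\[
D^\ell(Y)\doteq\lim_{n\to\infty}D_n(Y)
\]
exists for every $Y$. It is continuous in $Y$ by the Banach--Steinhaus theorem. Applying $\Lie_{X_i}$ to \eqref{eq:iterate}, we get
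\[
D^\ell(\Lie_{X_i}Y)=\sum_j\ell_j\int_M(X_if_j)\,\Omega=0.
\]
So $D^\ell$ is an invariant generalized $1$-form, and $i_{X_j}D^\ell=\ell_j$ by \eqref{eq:tangent}. By Lemma~\ref{lem:current}, it is smooth and $dD^\ell\in\R\,\omega$.

Letting $\ell$ run over a basis of $\R^k$, we obtain a $k$-dimensional space of invariant $1$-forms on which $d$ has rank at most one. Its closed elements form a subspace of dimension at least $k-1$. If one of them equals $du$, then every $X_ju$ is constant, so $du=0$ by Lemma~\ref{lem:basic}. This subspace thus injects into $H^1(M)$, and $\beta_1(M)\geq k-1$. \qed

\chapter{An Example in Codimension Three}\label{ch:C}

In this chapter we prove Theorem C. The manifold is the classical suspension of a Cartan action of $\Z^2$ on $\T^3$, but the action we consider on it is not the suspension action.

\section{The Construction}

Take a totally real cubic number field and two multiplicatively independent, totally positive units $\varepsilon_1,\varepsilon_2$ in it. Multiplication by these units on the ring of integers defines commuting matrices $A_1,A_2\in\mathrm{SL}(3,\Z)$. For $n\in\Z^2$ write $A^n\doteq A_1^{n_1}A_2^{n_2}$, and let
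\[
M\doteq(\T^3\times\R^2)\big/\big\{(x,t)\sim(A^nx,t+n):n\in\Z^2\big\}.
\]
This is a closed orientable solvmanifold, which fibers over $\T^2$. Its fundamental group $\Z^3\rtimes\Z^2$ is not nilpotent. Since $A^n-I$ is invertible for $n\neq0$, we have $\beta_1(M)=2$.

Regard the number field as a subfield of $\R$. There is a vector $v\in\R^3$, whose coordinates form a basis of the field over $\mathbb Q$, such that
\[
A^nv=e^{\chi(n)}v,\qquad\text{where }\chi(t)\doteq t_1\log\varepsilon_1+t_2\log\varepsilon_2.
\]
Let $\tau\doteq(\log\varepsilon_2,-\log\varepsilon_1)$, so that $\chi(\tau)=0$. The vector fields
\[
X_1\doteq\tau\cdot\partial_t,\qquad X_2\doteq e^{\chi(t)}\,v\cdot\partial_x
\]
descend to $M$. They commute and are pointwise independent.

Both $v$ and $\tau$ are Diophantine: there are $c,\nu>0$ such that
\begin{equation}\label{eq:dio}
|q\cdot v|\geq c|q|^{-2},\qquad|n\cdot\tau|\geq c|n|^{-\nu}
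\end{equation}
for all nonzero $q\in\Z^3$ and $n\in\Z^2$. The first inequality follows by taking the norm of the algebraic number $q\cdot v$. The second is the Baker--Feldman lower bound for a linear form in the logarithms of two fixed, multiplicatively independent algebraic numbers \cite[Theorem 3.1]{baker}.

\section{Minimality and Cocycle Rigidity}

The orbits of $X_2$ are dense in the fibers of $M\to\T^2$, and $X_1$ projects to a minimal flow on the base. So the action is minimal.

Decompose
\[
C^\infty(M)=\R\oplus E_1\oplus E_2,
\]
where $E_1$ consists of the functions on $\T^2$ with zero average, and $E_2$ of the functions with zero average on every fiber. This decomposition is invariant. By \eqref{eq:dio}, $X_1$ is bijective on $E_1$.

On the fiberwise Fourier coefficient $\hat u(q,t)$, the field $X_2$ acts as multiplication by $2\pi i\,e^{\chi(t)}q\cdot v$. By \eqref{eq:dio}, it can be inverted on the smooth functions on $\T^3\times\R^2$ with zero fiber averages. The inverse is unique, so it commutes with the action of $\Z^2$. Thus $X_2$ is bijective on $E_2$. Lemma~\ref{lem:koszul} now shows that the action is cocycle rigid and satisfies \eqref{eq:top}.

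For $k>2$, take $M\times\T^{k-2}$ and add the coordinate fields of the second factor. The product action is minimal. There is one more summand, formed by the functions with zero average along $\T^{k-2}$. The Laplacian of this torus is bijective on it, so Lemma~\ref{lem:koszul} applies again.

\section{Failure of Global Hypoellipticity}

By Proposition~\ref{pro:GH}, it suffices to find $f\in E_2$ that is not in $\Delta C^\infty(M)$. The case $k>2$ then follows by averaging along $\T^{k-2}$. Since $\Delta$ is a real operator, we may use complex-valued functions.

Fix $q\in\Z^3\setminus\{0\}$ and $\psi\in C^\infty_c(\R^2)$ with $\psi\geq0$ and $\psi(0)>0$. Let $f\in E_2$ be the sum of the $\Z^2$-translates of $\psi(t)e^{2\pi iq\cdot x}$. The vectors $(A^n)^{\top}q$ are pairwise distinct, so $\hat f(q,\cdot)=\psi$.

Suppose that $\Delta u=f$ with $u$ smooth. Since $\chi(\tau)=0$, the function $y(s)\doteq\hat u(q,s\tau)$ is a bounded solution of
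\[
-y''+\mu^2y=\psi(s\tau),\qquad\mu\doteq2\pi|q\cdot v|>0.
\]
Hence $y(s)=c_0e^{-\mu s}$ for all large $s$, with $c_0>0$.

On the other hand, choose $n(s)\in\Z^2$ at bounded distance from $s\tau$. Then
\[
y(s)=\hat u\big((A^{n(s)})^{\top}q,\ s\tau-n(s)\big).
\]
By Dirichlet's unit theorem, the logarithms of the three eigenvalues of $A^{n(s)}$ are $0$, $\gamma s$ and $-\gamma s$ up to bounded errors, for some $\gamma\neq0$. The integer vector $q$ has a nonzero component in each eigendirection of the transposed matrices. So $|(A^{n(s)})^{\top}q|$ grows exponentially in $s$. Since $u$ is smooth, $y(s)$ decays faster than every exponential. This contradiction completes the proof of Theorem C. \qed

\chapter{Final Remarks and Problems}\label{ch:final}

\section{On Manifolds with Small First Betti Number}

By Proposition~\ref{pro:nil}, Conjecture~\ref{conj} in codimension two is reduced to the existence of one nonzero form in $\N$. When the fiber $F$ has dimension at least five, the Lefschetz formula no longer provides such a form. The argument of Chapter~\ref{ch:B} works in any rank, but it needs the growth of the derivative to be beaten by a fixed number of integrations by parts. The first case that escapes both methods is the following.

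\begin{problem}
Can a closed $5$-manifold with $\beta_1(M)=0$ carry a globally hypoelliptic, locally free $\R^3$-action?
\end{problem}

By Theorem B and Lemma~\ref{lem:primitive}, the derivative of such an action would grow faster than polynomially along every orbit. Indeed, a nilmanifold has positive first Betti number.

\section{On the Role of Minimality}

For flows, cocycle rigidity implies minimality. In higher rank it does not, as the Anosov actions show, but those examples have larger codimension.

\begin{problem}
Is every cocycle rigid, locally free $\R^k$-action of codimension two minimal?
\end{problem}

For $k=2$, a positive answer and Corollary~\ref{cor:4d} would show that all cocycle rigid, locally free $\R^2$-actions on closed orientable $4$-manifolds are translation actions on nilmanifolds.

\end{document}
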